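\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,booktabs,tabularx}
\usepackage[colorlinks=true]{hyperref}
\newcolumntype{Y}{>{\raggedright\arraybackslash}X}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\title{Online Maximin-Share Allocation with MMS Advice:\\ Sharp Bounds and the Power of Randomization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider indivisible goods that arrive online, singly or in $k$ batches, and must be divided among $n$ additive agents whose maximin shares (MMS) are announced in advance. Berlin, Eden and Feldman showed that the best deterministic MMS approximation is $(1+o(1))/\ln\min\{n,k\}$. We sharpen their theorem in both arrival models, and show that randomization removes the logarithmic loss.

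For item-by-item arrivals, the reciprocal of the optimal deterministic ratio is $H_n+O(1/H_n)$, where $H_n$ is the $n$th harmonic number, and it is strictly larger than $H_n$ for every $n\ge2$. For $k$ batches, it is $\ln\min\{n,k/\ln k\}+O(1)$.

For inputs that are fixed in advance, we give a randomized algorithm under which, with any prescribed constant probability below one, all agents simultaneously receive a constant fraction of their MMS. More generally, the optimal ratio at failure probability $\delta$ is $(1+o(1))/\ln\min\{n,k,\ln(1/\delta)\}$ as this minimum grows.
\end{abstract}

\section{Introduction}

The maximin share (MMS) of an agent~\cite{Budish,Hill} is the value they can secure by splitting the goods into $n$ bundles and choosing last. With additive valuations, it may be impossible to give everyone their full MMS~\cite{KPW}, but a $7/9$ fraction is always attainable~\cite{HZ}. The situation is different when goods must be allocated as they arrive. For three or more agents, no deterministic algorithm then guarantees a positive fraction, even if it knows each agent's total value~\cite{ZBW}.

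Berlin, Eden and Feldman~\cite{BEF} studied algorithms that are told the MMS values themselves. Say that an algorithm has \emph{loss} $K$ if it gives every agent a $1/K$ fraction of their MMS. Their main theorem states that the optimal deterministic loss is $(1+o(1))H_{\min\{n,k\}}$ when the goods arrive in $k$ batches. For item-by-item arrivals, their algorithm has loss $H_n+1-o(1)$, and they rule out any loss below $H_n$. Chen and Zhu~\cite{CZ} independently obtained the same two item-by-item bounds. To our knowledge, these are the best bounds available for general $n$.

Two questions remain. The first is where the deterministic optimum lies, and in particular whether it equals $H_n$. The second is whether the logarithm is inherent in the problem: the known hard inputs react to every decision of the algorithm, so they do not rule out a better randomized guarantee on a fixed input.

\paragraph{Our contributions.}
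Let $K(n,k)$ be the infimum of the losses achievable deterministically, with $k=\infty$ denoting item-by-item arrivals. Let $K_\delta(n,k)$ be the corresponding infimum for randomized algorithms that may fail with probability $\delta$ on each fixed input. Throughout, $L=2+\ln(1/\delta)$.

\textit{Deterministic algorithms (Section~\ref{sec:det}).}
We prove that, for every $n\ge2$,
\[
H_n<K(n,\infty)\le H_n+O(1/H_n)
\]
(Theorems~\ref{thm:item} and~\ref{thm:strict}). Thus $1/H_n$ is never the optimal ratio, but the optimal loss is $\ln n+\gamma+o(1)$, where $\gamma$ is Euler's constant. Our algorithm replaces the fixed weights of~\cite{BEF,CZ} by a potential function. For all $n,k\ge2$, we also show that
\[
K(n,k)=\ln\min\{n,k/\ln k\}+O(1)
\]
(Theorems~\ref{thm:batch} and~\ref{thm:lower}). This improves both the algorithm and the impossibility bound of~\cite{BEF}.

\textit{Randomized algorithms (Section~\ref{sec:rand}).}
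We give an algorithm whose loss is $\ln L+O(1)$ with probability at least $1-\delta$, whatever the number of agents, goods and batches (Theorem~\ref{thm:rand}). In particular, the expected value of $\min_i v_i(A_i)/\mu_i$, the ratio of the worst-off agent, is bounded below by an absolute constant. At $\delta=1/n$, the ratio is $\Omega(1/\ln\ln n)$. The dependence on $\delta$ is optimal, including its leading constant:
\[
K_\delta(n,k)=(1+o(1))\ln\min\{n,k,L\}\qquad\text{as }\min\{n,k,L\}\to\infty
\]
(Corollary~\ref{cor:tradeoff}). The asymptotic formula of~\cite{BEF} is the case $\delta=0$.

\textit{Beyond additive valuations (Section~\ref{sec:beyond}).}
The authors of~\cite{BEF} ask about submodular and XOS valuations. We observe that the item-by-item guarantee extends to the former at an additive cost of $1$ in the loss, and that the latter admit no positive deterministic guarantee.

\begin{table}[t]
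\centering
\caption{Bounds on the optimal loss, the reciprocal of the MMS approximation ratio. Here $\tilde k=\min\{n,k\}$ and $\kappa=\min\{n,k/\ln k\}$.}
\small
\renewcommand{\arraystretch}{1.25}
\begin{tabularx}{\textwidth}{@{}p{0.15\textwidth}YYY@{}}
\toprule
Setting & Previous bounds & Achievable loss & Impossibility bound\\
\midrule
Deterministic, item by item & between $H_n$ and $H_n+1-o(1)$ \cite{BEF,CZ} & $H_n+O(1/H_n)$ [Theorem~\ref{thm:item}] & $>H_n$ [Theorem~\ref{thm:strict}]\\
Deterministic, $k$ batches & between $(1-o(1))H_{\tilde k}$ and $H_{\tilde k}+1$ \cite{BEF} & $\ln\kappa+3$ [Theorem~\ref{thm:batch}] & $\ln\kappa-O(1)$ [Theorem~\ref{thm:lower}]\\
Randomized, fixed input & the deterministic algorithms & $\ln\min\{\kappa,L\}+O(1)$ [Corollary~\ref{cor:tradeoff}] & $\ln\min\{\kappa,L/\ln^2L\}-O(1)$ [Corollary~\ref{cor:tradeoff}]\\
\bottomrule
\end{tabularx}
\end{table}

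\paragraph{Relations to other advice models.}
Randomization cannot replace the advice. Without advice, every algorithm has a fixed input on which any given positive MMS approximation is achieved with probability at most $5/6$~\cite{CTW}. Much richer advice, consisting of each agent's multiset of future values, allows offline share guarantees to be reproduced online~\cite{NPT}. Our randomized algorithm obtains a constant ratio from one number per agent. For identical valuations, MMS advice amounts to machine covering with known optimum, where constant ratios are achievable deterministically~\cite{AE,ENSW}.

\paragraph{Further Related Work.}
\textit{Randomized online fair division.}
Cohen, Teh and Wooldridge~\cite{CTW} obtain an $\Omega(1/\ln\ln(n/\delta))$-approximation to proportionality up to one good without advice; see also~\cite{CL}. That notion does not imply an MMS guarantee. When agents arrive online instead of goods, Chawla et al.~\cite{Chawla} obtain a constant MMS approximation with constant probability.

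\textit{Techniques.}
We take from~\cite{BEF,CZ} the priority rule for completing agents, the weighted rule for other goods, and the adversary's use of a separate partition for each agent. Neoh and Teh~\cite{NT} use potential functions for proportionality up to one good. Like them, we compare the largest decrease available from one recipient with the total increase over all agents. Our randomized algorithm allocates large goods by the \textsc{Ranking} rule of Karp, Vazirani and Vazirani~\cite{KVV}.

\section{Preliminaries}

There are $n\ge2$ agents $N=[n]$, with nonnegative additive valuations $v_i$ over a finite set $M$ of goods. The values of a good are revealed when it arrives. In the \emph{item-by-item model}, it must be allocated at once. In the \emph{batched model}, there is a known number $k\ge2$ of batches, and each is allocated before the next arrives. An item-by-item algorithm can also be run on batches. We write $A_i$ for the bundle of agent $i$, and read $k/\ln k$ as $\infty$ when $k=\infty$.

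\paragraph{Maximin Share Fairness.}
The MMS of agent $i$ is $\mu_i=\max\min_{j}v_i(P_j)$, where the maximum is over all partitions $(P_1,\ldots,P_n)$ of $M$. An allocation has loss at most $K$ if $v_i(A_i)\ge\mu_i/K$ for all $i$. A randomized algorithm has loss $K$ with probability $1-\delta$ if, on every input fixed in advance, these $n$ inequalities hold together with probability at least $1-\delta$.

\paragraph{MMS advice.}
The algorithm knows $\mu_1,\ldots,\mu_n$. An agent with zero MMS needs nothing, so we may replace their valuation by that of an agent with positive MMS. When aiming for loss $K$, we scale the valuations so that $\mu_i=K$. \emph{The target value of every agent is then $1$.} Our algorithms use the advice only through the following standard fact, so lower bounds on the MMS values suffice, and approximate advice can be handled as in~\cite[Proposition~2.1]{BEF}.

\begin{lemma}\label{lem:delete}
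If $\mu_i\ge K$ and $|G|\le n-r$, then $v_i(M\setminus G)\ge rK$.
\end{lemma}
\begin{proof}
At least $r$ bundles of an MMS partition are disjoint from $G$.
\end{proof}

An agent is \emph{active} while their \emph{need} $d_i=1-v_i(A_i)$ is positive. A good or set \emph{completes} an active agent if it is worth at least their need. Agents have distinct \emph{ranks} in $[n]$, and a higher rank means a higher priority. Goods that no rule assigns are allocated arbitrarily and ignored.

\section{Deterministic Algorithms}\label{sec:det}

In Sections~\ref{sec:item} and~\ref{sec:batch}, agent $i$ has rank $i$.

\subsection{$1/(H_n+O(1/H_n))$-approximation}\label{sec:item}

Let $G_i$ be the set of goods that have so far completed agents of rank above $i$. The \emph{budget} $S_i$ is $iK$ minus the value to $i$ of all arrived goods outside $G_i$. By Lemma~\ref{lem:delete}, $S_i\le0$ at the end of the input. It therefore suffices to keep the budget of every active agent positive.

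If all goods were infinitesimal, we could give agent $i$ a fraction $d_i/S_i$ of each, and these fractions initially sum to $H_n/K$. However, a good that completes a lower-ranked agent may cost $i$ almost $d_i$. The algorithms of~\cite{BEF,CZ} set aside a fixed reserve for these goods, which adds $1$ to the loss. We use a reserve that shrinks with the need, together with a potential that penalizes unbalanced states.

Set
\[
K=H_n+\frac{20000}{H_n},\qquad \eps=\frac1{K-1},\qquad p=1+\eps .
\]
Note that $K>282$ and $\eps/p=1/K$. For an active agent $i$, let $\rho_i$ be the number of active agents of rank at most $i$, and define
\[
Z_i=S_i-\rho_id_i,\qquad y_i=\frac{\rho_id_i}{\eps Z_i},\qquad \psi_i=\frac{y_i^p}{\rho_i}.
\]
We put $\psi_i=\infty$ if $Z_i\le0$. The potential $\Psi$ is the sum of $\psi_i$ over the active agents. Initially $y_i=1$ for all $i$, so $\Psi=H_n$.

\paragraph{Algorithm.}
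If the arriving good completes an active agent, give it to the highest-ranked such agent. Otherwise, give it to an active agent for whom the resulting potential is smallest.

\begin{theorem}\label{thm:item}
For every $n\ge2$, the algorithm has loss at most $H_n+20000/H_n$.
\end{theorem}

We first compute the effect of one good on one agent, omitting the agent's index.

\begin{lemma}\label{lem:one}
Suppose that $Z>0$, $\chi:=d/Z<1$, and the arriving good completes nobody and is worth $xd$ to the agent. Let $\psi^-$ and $\psi^+$ be the new values of $\psi$ if the agent does and does not receive it, respectively. Put $\Gamma=\psi^+-\psi^-$ and $z=\rho\chi=\eps y$. Then $\Gamma\ge x\psi$ and
\[
\psi^+-\psi\le q\,\Gamma,\qquad\text{where}\quad q=\chi\left(\frac{1+xz}{1+z}+\eps x\right).
\]
\end{lemma}
\begin{proof}
We may assume $0<x<1$. The definitions give
\[
\psi^+=\frac{\psi}{(1-x\chi)^p},\qquad \psi^-=\psi\left(\frac{1-x}{1+xz-x\chi}\right)^p .
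\]
Hence $\psi^-=(1-\xi)^p\psi^+$, where $\xi=x(1+z-x\chi)/(1+xz-x\chi)$. We have $x\le\xi\le1$ and $x/\xi\le(1+xz)/(1+z)$. Since $(1-\xi)^\eps\le e^{-\eps\xi}\le1/(1+\eps\xi)$,
\[
\Gamma\ge\psi^+\left(1-\frac{1-\xi}{1+\eps\xi}\right)=\frac{p\xi}{1+\eps\xi}\,\psi^+\ge x\psi .
\]
By Bernoulli's inequality, $\psi^+-\psi\le px\chi\psi^+$. Thus $(\psi^+-\psi)/\Gamma\le\chi(x/\xi+\eps x)\le q$.
\end{proof}

\begin{lemma}\label{lem:step}
If $\Psi\le H_n$ and the arriving good completes nobody, then some active agent can receive it without increasing $\Psi$.
\end{lemma}
\begin{proof}
Define $\lambda(y)=\eps/p+\eps(y^p-1)/p^3$. Since $\lambda(0)\ge0$ and the $\rho_i$ are distinct elements of $[n]$,
\begin{equation}\label{eq:lambda}
\sum_i\frac{\lambda(y_i)}{\rho_i}\le\lambda(0)H_n+\frac{\eps}{p^3}\Psi\le\lambda(1)H_n=\frac{H_n}{K}.
\end{equation}
Let $Y=e^4$. Call an active agent \emph{heavy} if $y_i>Y$, and \emph{light} otherwise.

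For a heavy agent, $y_i^\eps\ge e^{4\eps}\ge p^4$, so $\lambda(y_i)\ge\eps y_i^p/p^3\ge p\eps y_i$. Hence $p\chi_i\le\lambda(y_i)/\rho_i<1$. For a light agent, $\chi_i\le\eps Y\le1/4$. Lemma~\ref{lem:one} therefore applies to all active agents, and heavy agents satisfy $q_i\le p\chi_i\le\lambda(y_i)/\rho_i$.

By concavity of $z/(1+z)$ and convexity of $y^p$,
\[
\frac{\eps y}{1+\eps y}\le\frac\eps p+\frac{\eps(y-1)}{p^2}\le\lambda(y).
\]
Consequently, light agents satisfy
\[
q_i\le\frac1{\rho_i}\left(\frac{z_i}{1+z_i}+x_iz_i(z_i+\eps)\right)\le\frac{\lambda(y_i)}{\rho_i}+\eps^2(Y+1)\frac{x_iy_i}{\rho_i}.
\]

Let $\Gamma^*=\max_i\Gamma_i$. If $\Gamma^*=0$, the potential does not change. Otherwise, we claim that
\begin{equation}\label{eq:light}
\sum_{i\text{ light}}\frac{x_iy_i\Gamma_i}{\rho_i}\le6Y\Gamma^* .
\end{equation}
Put $\rho^*=Y^p/\Gamma^*$. Lemma~\ref{lem:one} gives $(x_iy_i)^p\le\rho_ix_i\psi_i\le\rho_i\Gamma^*$, that is, $x_iy_i\le Y(\rho_i/\rho^*)^{1/p}$. Since $\sum_{\rho\le\rho^*}\rho^{1/p-1}\le p(\rho^*)^{1/p}$, the terms with $\rho_i\le\rho^*$ contribute at most $pY\Gamma^*\le2Y\Gamma^*$. For the other terms, use $x_iy_i\le Y$ and
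\[
\Gamma_i\le\psi_i^+\le(4/3)^p\psi_i\le2Y^p/\rho_i=2\Gamma^*\rho^*/\rho_i .
\]
Since $\sum_{\rho>\rho^*}\rho^{-2}\le2/\rho^*$, these terms contribute at most $4Y\Gamma^*$. This proves~\eqref{eq:light}.

Combining these bounds,
\[
\sum_i(\psi_i^+-\psi_i)\le\sum_iq_i\Gamma_i\le\left(\frac{H_n}K+6Y(Y+1)\eps^2\right)\Gamma^*\le\Gamma^* .
\]
The last step holds because $6Y(Y+1)\eps^2<20000/K^2\le1-H_n/K$. Giving the good to $j$ changes the potential by $\sum_i(\psi_i^+-\psi_i)-\Gamma_j$, so an agent with $\Gamma_j=\Gamma^*$ is a suitable recipient.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:item}]
Suppose that a good completes its recipient $j$. The term $\psi_j$ disappears, and the terms of agents $i<j$ do not change. An active agent $i>j$ values the good below $d_i$, and $\rho_i$ drops by one. Hence $Z_i$ increases and $\psi_i=\rho_i^\eps(d_i/(\eps Z_i))^p$ decreases. Together with Lemma~\ref{lem:step}, this shows that $\Psi\le H_n$ throughout. Every active agent therefore has $S_i>Z_i>0$, so no agent is active at the end.
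\end{proof}

\subsection{$1/(\ln\min\{n,k/\ln k\}+3)$-approximation}\label{sec:batch}

We modify the weights in the batched algorithm of~\cite{BEF}. The goods left over in one batch are worth less than $1$ to every active agent. An agent of rank about $k/K$ or higher can thus afford to lose all of them, and can be given weight zero.

Fix $c\ge1$ and let $K=1+c$. Set $w_i=1/(1+ci)$ if $1+ci<k$, and $w_i=0$ otherwise.

\paragraph{Algorithm.}
While the unallocated goods of the batch complete some active agent, take a set of minimum cardinality that completes an active agent, and give it to the highest-ranked agent it completes. Then give the \emph{residual} set $R$ of the batch to an active agent maximizing $w_jv_j(R)$.

\begin{theorem}\label{thm:batch}
If $\sum_iw_i\le1$, the algorithm has loss at most $1+c$. In particular, $K(n,k)\le\ln\min\{n,k/\ln k\}+3$.
\end{theorem}
\begin{proof}
Suppose that $i$ is active at the end. The residual sets are worth less than $1+ci$ to $i$ in total. If $w_i=0$, this holds because each is worth less than $1$ and $k\le1+ci$. If $w_i>0$, it holds because $w_iv_i(R)\le w_jv_j(R)$ for the recipient $j$ of $R$, and each agent receives value less than $1$ from residual sets.

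A set that completes a lower-ranked agent is worth less than $1$ to $i$. A completing set with at least two goods is worth less than $2$ to $i$, since it splits into two smaller sets, neither of which completes $i$. Let $G$ consist of the singletons that complete higher-ranked agents, and let $h$ be the number of higher-ranked agents completed by larger sets. Then $|G|\le n-i-h$, whereas
\[
v_i(M\setminus G)<(1+ci)+(i-1)+2h\le(i+h)K .
\]
This contradicts Lemma~\ref{lem:delete}.

For the last statement, take $c=\ln\min\{n,k/\ln k\}+2$. If $n\le k/\ln k$, then $\sum_iw_i\le H_n/c\le1$. Otherwise $c\ge\frac12\ln k$, so only agents $i\le2k/\ln k$ have positive weight, and $\sum_iw_i\le(1+\ln(2k/\ln k))/c\le1$.
\end{proof}

The condition in~\cite{BEF} is $\sum_{i\le\min\{n,k\}}1/(1+ci)\le1$. For $3\le k\le n$, ours omits at least two terms and gives a strictly better ratio. For example, $c=1$ gives a $1/2$-approximation for up to four batches.

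\subsection{Impossibility Bounds}

\subsubsection{Item-by-item}

\paragraph{Overview of the input sequence.}
We first use the construction of~\cite{BEF} to bring an algorithm of loss close to $H_n$ into a state where it has no slack. A few slightly perturbed goods then force it to serve the lowest-ranked agent, and one last good defeats it.

We may assume that the algorithm gives everyone value $1$ whenever all MMS values are \emph{at least} $K$. Indeed, before showing a good to an algorithm that requires exact advice, lower each agent's value as little as necessary to keep their MMS for the arrived goods at most $K$. The MMS is continuous and monotone in the values, so all the modified MMS values end up equal to $K$.

The next lemma is a rescaled form of the construction in~\cite[Lemma~3.5]{BEF}.

\begin{lemma}\label{lem:fine}
Let $U\subseteq N$, let $e_i\in(0,1]$ for $i\in U$, and let $\eta>0$. The adversary can reveal finitely many goods, each worth at most $\eta$, such that each $i\in U$ receives less than $e_i$ from them, and their total values $R_i$ satisfy $\sum_{i\in U}e_i/R_i\le1+\eta$.
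\end{lemma}
\begin{proof}
Reveal $T$ goods, worthless outside $U$. If $i\in U$ received $x_i(t)$ of the first $t$, the next is worth $e_i/(H_{T+1}(1+x_i(t)))$ to $i$. Then $i$ receives less than $e_i$. Let $J=\sum_{t=0}^{T-1}1/(n+t)$. By Cauchy--Schwarz,
\[
J^2\le\frac{H_{T+1}R_i}{e_i}\sum_{t=0}^{T-1}\frac{1+x_i(t)}{(n+t)^2}.
\]
Since $\sum_{i\in U}(1+x_i(t))\le n+t$, we obtain $\sum_ie_i/R_i\le H_{T+1}/J$, which tends to $1$ as $T\to\infty$.
\end{proof}

\begin{lemma}\label{lem:necessary}
Consider an algorithm of loss $K$, a moment of its execution, and a set $U$ of agents. Suppose that each $i\in U$ has need at least $d_i>0$ and values the arrived goods at $s_i$, and that the arrived goods worth more than $\eta$ to $i$ have total value at most $K$. Then there is an injection $\pi:U\to[n]$ such that $\pi_i(K+\eta)>s_i$ for all $i\in U$ and
\[
\sum_{i\in U}\frac{d_i}{\pi_i(K+\eta)-s_i}\le1+\eta .
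\]
\end{lemma}
\begin{proof}
Continue the input by Lemma~\ref{lem:fine} with $e_i=d_i$. All agents of $U$ remain active. An agent with $s_i+R_i\ge h(K+\eta)$ can form $h$ disjoint bundles of value at least $K$: put the goods worth more than $\eta$ in the first bundle, and fill greedily with the others.

Suppose that $n-h+1$ agents of $U$ satisfy this inequality for some $h\in[n]$. Reveal $n-h$ goods worth $K$ to everyone, followed by $n$ goods worth $0$ to these agents and $K$ to the rest. Every MMS is at least $K$, but one of these agents stays active, a contradiction.

Now order $U$ by decreasing $s_i+R_i$ and let $\pi$ take the values $n,n-1,\ldots$ in this order. By the previous paragraph, $R_i<\pi_i(K+\eta)-s_i$, and the claim follows from Lemma~\ref{lem:fine}.
\end{proof}

\begin{theorem}\label{thm:strict}
For every $n\ge2$, $K(n,\infty)>H_n$.
\end{theorem}
\begin{proof}
Write $H=H_n$, and suppose that loss $K=H+\eta$ is achievable for every $\eta>0$. Since $\sum_{i=2}^n1/(i(H-1))=1$, we can fix $\theta\in(0,1)$ such that
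\begin{equation}\label{eq:theta}
\sum_{i=2}^n\frac1{i(H-\theta)-1/2}>1 .
\end{equation}
Put $\sigma=1/(n+1)$ and $c=\theta/n$, and fix a sufficiently small $\zeta>0$. Below, $o(1)$ refers to $\eta\to0$.

\textbf{First phase.} Apply Lemma~\ref{lem:fine} with $U=N$ and $e_i=1-\sigma$, and let $s_i$ be the resulting total values. Then apply Lemma~\ref{lem:necessary} with $d_i=\sigma$, and rename the agents so that $\pi_i=i$. With $S_i=i(K+\eta)-s_i>0$, both $\sum_i(1-\sigma)/s_i$ and $\sum_i\sigma/S_i$ are at most $1+\eta$. Hence
\[
\sum_i\frac{(\sigma s_i-(1-\sigma)S_i)^2}{s_iS_i(s_i+S_i)}
=\sum_i\left(\frac{(1-\sigma)^2}{s_i}+\frac{\sigma^2}{S_i}-\frac1{s_i+S_i}\right)
\le1+\eta-\frac H{H+2\eta}=o(1).
\]
The denominators on the left are bounded, so $S_i=\sigma iH+o(1)$. In particular, $s_i>(i-1)(K+\eta)$. From now on, the injection in Lemma~\ref{lem:necessary} must be the identity when $U=N$ or $U=N\setminus\{1\}$.

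Measure all further values in units of $\sigma$, and subtract the value of each new good from $S_i$. Each agent starts with need at least $1$ and $S_i=iH+o(1)$. The remaining goods will be worth at most $n+1$ units to each agent, so Lemma~\ref{lem:necessary} continues to apply. For either choice of $U$, if its agents are active, it requires
\begin{equation}\label{eq:cond}
S_i>0\quad(i\in U)\qquad\text{and}\qquad\sum_{i\in U}d_i/S_i\le1+o(1).
\end{equation}

\textbf{Second phase.} For $a=1,\ldots,n$, reveal a good worth $ic$ to each $i\ge2$ and $c+\zeta_a$ to agent $1$, where $\zeta_a=\zeta^{n+1-a}$. Suppose that the $a$th good is the first one not given to agent $1$. All agents are still active. Put $\omega=\sum_{b<a}\zeta_b=O(\zeta\zeta_a)$. Up to $o(1)$, the sum in~\eqref{eq:cond} for $U=N$ is at least
\[
\frac{1-(a-1)c-\omega}{H-ac-\omega-\zeta_a}+\frac{H-1-c}{H-ac}.
\]
This expression equals $1$ when $\omega=\zeta_a=0$, and has positive derivative in $\zeta_a$ there. For small $\zeta$ it therefore exceeds $1$, contradicting~\eqref{eq:cond}. So agent $1$ receives all $n$ goods, and remains active because $\theta<1$.

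Finally, reveal a good worth $H$ to agent $1$ and $1/2$ to the others. If agent $1$ does not receive it, all agents are active and $S_1<0$. If agent $1$ does, the sum for $U=N\setminus\{1\}$ is at least the left side of~\eqref{eq:theta}, up to $o(1)$. Both cases contradict~\eqref{eq:cond}.
\end{proof}

\subsubsection{Batched arrivals}

The next bound covers randomized algorithms as well. Its first and last batches follow~\cite{BEF}. The new ingredient is the rule for the intermediate goods, which needs only $O(m\ln m)$ batches to force a loss of $H_m-O(1)$.

\begin{theorem}\label{thm:lower}
Let $m\le n$, $T=\lceil mH_m\rceil$, $k\ge T+2$, and $0<K\le H_m-8$. For every randomized algorithm, there is a fixed $k$-batch input with $\mu_i=K$ and $v_i(M)=nK$ for all $i$, on which some agent receives less than $1$ with probability at least $m^{-(T+m)}$. In particular, $K(n,k)\ge\ln\min\{n,k/\ln k\}-O(1)$.
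\end{theorem}

An input is specified by an assignment of a \emph{type} in $[m]$ to each agent, and a sequence $j_1,\ldots,j_T$ of types. Agents of the same type have the same valuation. The first batch contains $n-m$ goods worth $K$ to everyone.

Each of the next $T$ batches contains one good. Type $j$ has a \emph{deficit} $b_j$, initially zero, and $m$ auxiliary bundles, initially empty. At step $t$, raise every deficit by $1/T$, and let the \emph{tentative value} of the good to type $j$ be
\[
q(b_j)=\frac{b_j^2}{1+b_j}.
\]
Add the good to the first auxiliary bundle of $j$ that is worth less than $K$. Its actual value is the tentative one, reduced if necessary so that this bundle does not exceed $K$. If all bundles are full, its value is zero. Then \emph{charge} type $j_t$ by subtracting $q(b_{j_t})$ from $b_{j_t}$.

The last batch contains $m$ goods, the $h$th of which brings each type's $h$th auxiliary bundle to value $K$. Any unused batches contain worthless goods. Every type can partition $M$ into $n$ bundles of value exactly $K$, as the theorem requires.

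A charge replaces $b$ by $b/(1+b)$, so deficits stay in $(0,1]$ after the first increase. The charges to each type thus sum to less than $1$.

\begin{lemma}\label{lem:deficit}
Let $y>0$. A type whose $T$ tentative values sum to at most $T/y$ is charged at least $y-3.5\sqrt y$ times.
\end{lemma}
\begin{proof}
Let $f(b)=\max\{0,2y-y^2b^2\}$ and $\Phi(b)=\int_0^bf$. The function $f$ is nonincreasing, satisfies $f(b)\le1/b^2$, and vanishes beyond $b^*=\sqrt{2/y}$. Also, $\Phi\le\frac43\sqrt{2y}$. A charge increases $1/b$ by exactly $1$, so it decreases $\Phi$ by at most $1$.

For all $b\ge0$,
\[
f(b)\ge2y-y^2(1+b^*)\,q(b).
\]
For $b\le b^*$ this follows from $b^2\le(1+b^*)q(b)$, and for $b>b^*$ the right side is nonpositive. Raising the deficit to $b$ increases $\Phi$ by at least $f(b)/T$. The $T$ increases therefore total at least $2y-y(1+b^*)=y-\sqrt{2y}$. The number of charges is then at least $y-\frac73\sqrt{2y}\ge y-3.5\sqrt y$.
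\end{proof}

\begin{lemma}\label{lem:full}
For some $h\in[m]$, at least $m-h+1$ types have $h$ full bundles before the last batch.
\end{lemma}
\begin{proof}
Otherwise, the types can be ordered so that the $h$th has fewer than $h$ full bundles. Let $K'=K+1$. Only the last good of a full bundle is reduced, and tentative values are at most $1$. The tentative values of the $h$th type therefore sum to at most $hK'$. There are $T$ charges in all, so Lemma~\ref{lem:deficit} gives
\[
T\ge\sum_{h=1}^m\left(\frac T{hK'}-3.5\sqrt{\frac T{hK'}}\right)\ge\frac{TH_m}{K'}-7\sqrt{\frac{mT}{K'}}.
\]
Thus $K'\ge H_m-7\sqrt{mK'/T}>H_m-7$, contrary to the choice of $K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Choose all types and all $j_t$ independently and uniformly. After the first batch, select $m$ agents who have received nothing. This selection is independent of the types, so the selected agents have distinct types with probability at least $m^{-m}$. The values of the $t$th intermediate good do not depend on $j_t$. Conditioned on the past, $j_t$ is therefore the type of that good's recipient with probability $1/m$.

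With probability at least $m^{-(T+m)}$, all these events occur. Every selected agent then holds less than $1$ before the last batch. By Lemma~\ref{lem:full}, $m-h+1$ of them value only the last $m-h$ goods of that batch, so one of them gains nothing from it. Averaging over the inputs gives a fixed input with the claimed failure probability.

For the last statement, take the largest admissible $m$, which is $\Omega(\min\{n,k/\ln k\})$. When this minimum is bounded, there is nothing to prove.
\end{proof}

\section{Randomized Algorithms}\label{sec:rand}

\subsection{$1/(\ln\ln(1/\delta)+O(1))$-approximation}

An agent of rank $r$ needs a share of about $1/(rK)$ of the small goods, and summing these shares produces the harmonic number. We choose the ranks at random, and let an agent of rank $r$ claim a share only while the value they have seen is of order $rK$. At any moment, the value seen by an agent is compatible with only one scale of ranks, so the total claim is $O(1/K)$ instead of $H_n/K$.

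Claims are served by a lottery. Agents who are unlucky in it get further attempts with better odds, and the few who fail every attempt fall back on the weighted rule. That rule also serves the $m$ lowest ranks, for which concentration is too weak.

\paragraph{Ranks and clocks.}
Fix an integer $m\ge32$, and set $K=H_m+10^5$ and $\eps=7000/K$. Write $\bar v_i(g)=\min\{v_i(g),1\}$, and extend $\bar v_i$ additively. Assign the ranks $r_i$ by a uniformly random permutation. Let $n_\ell=4^\ell m$. The agents of rank at most $m$ form the \emph{core}. For $\ell\ge1$, those with rank in $(n_{\ell-1},n_\ell]$ form \emph{level} $\ell$.

Every good is first tested against the following rule.
\begin{enumerate}
\item If the good is worth at least $1$ to a non-core agent who has not yet received a good by this rule, give it to the highest-ranked such agent.
\end{enumerate}
The other goods are \emph{free}. The set $F$ of free goods depends only on the input and the ranks. The \emph{clock} $c_i(t)$ is the $\bar v_i$-value of the free goods that precede the $t$th good. Put $a_\ell=n_\ell K/16$. For $1\le s\le\ell$, an agent of level $\ell$ is in \emph{round} $s$ while
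\[
(2-2^{1-s})a_\ell\le c_i(t)<(2-2^{-s})a_\ell .
\]

\paragraph{Tickets and bids.}
An agent of level $\ell$ holds a \emph{ticket} throughout round $s$ if they failed all earlier rounds. This ticket has probability $8\cdot2^s/a_\ell$. The agent \emph{fails} round $s$ if they hold a ticket in it and, when it ends, the goods won by that ticket have $\bar v_i$-value less than $1$.

Core agents are \emph{bidders} from the start, with weight $w_i=1/r_i$. An agent of level $\ell$ who fails all $\ell$ rounds becomes a \emph{late bidder}, with weight $w_i=16/n_\ell$. A bidder retires once the goods received as a bidder have $\bar v_i$-value at least $1$. The \emph{top bid} $\beta(g)$ is the maximum of $w_i\bar v_i(g)$ over the current bidders, or zero if there are none. All of these definitions also apply to agents who have already received a good by Rule~1.

\paragraph{Algorithm.}
Before allocating a free good $g$, the algorithm \emph{stops} if the current tickets have total probability above $\eps$, or if the agents who have ever become late bidders have total weight above $140$. After stopping, it allocates arbitrarily, and no further round counts as failed. Otherwise, it applies the first suitable rule below.
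\begin{enumerate}\setcounter{enumi}{1}
\item If $g$ completes a core bidder, give it to the highest-ranked such agent.
\item If $\beta(g)>32/m$, give $g$ to a top bidder.
\item Draw at most one ticket, each with its stated probability, and give $g$ to its holder. If none is drawn, give $g$ to a top bidder.
\end{enumerate}

\begin{theorem}\label{thm:rand}
On every fixed input, the algorithm has loss at most $H_m+10^5$ with probability at least $1-3e^{-m/32}$. Taking $m=\lceil32\ln(3/\delta)\rceil$ gives $K_\delta(n,k)\le\ln L+O(1)$ for all $n$, $k$ and $\delta\in(0,1)$.
\end{theorem}

Let $W$ be the sum of $\beta(g)$ over the goods given to a top bidder by Rules~3 and~4. A core agent receives value less than $1$ in this way, and a late bidder receives $\bar v_i$-value less than $2$. The stopping rule therefore ensures that, in every execution,
\begin{equation}\label{eq:W}
W\le H_m+280\le K .
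\end{equation}
We bound in turn the number of agents who are in a round, the number who fail rounds, and the bids lost to the lottery.

Let $O_{\ell,s}(t)$ be the set of agents of level $\ell$ who are in round $s$ at time $t$.

\begin{lemma}\label{lem:load}
With probability at least $1-e^{-m}$ over the ranks, $\sum_\ell\sum_s|O_{\ell,s}(t)|/n_\ell\le3$ for all $t$.
\end{lemma}
\begin{proof}
Let $N_\ell$ be the set of agents of rank at most $n_\ell$, and let $\phi_\ell(t,a)$ be the fraction of $N_\ell$ with $c_i(t)\ge a$. Fix a nonempty level $\ell\ge2$. We show that, except with probability $n_\ell\exp(-2^{\ell-1}m)$,
\begin{equation}\label{eq:sample}
\phi_{\ell-1}(t,2a_{\ell-1})\ge\phi_\ell(t,a_\ell)-2^{-\ell/2}\qquad\text{for all }t.
\end{equation}

The clocks depend on the ranks, so we expose the ranks from the top. Condition on which agent holds each rank above $n_\ell$. This fixes $N_\ell$, and leaves $N_{\ell-1}$ a uniformly random subset of it of size $n_{\ell-1}$. It also fixes the set $F'$ of goods that Rule~1 does not give to agents outside $N_\ell$, since lower-ranked agents do not affect what higher-ranked agents take. We have $F\subseteq F'$ and $|F'\setminus F|\le n_\ell$. The clocks $c_i'$ defined using $F'$ in place of $F$ thus satisfy $c_i\le c_i'\le c_i+n_\ell$.

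The sets $Q(t)=\{i\in N_\ell:c_i'(t)\ge a_\ell\}$ are fixed by the conditioning. They increase with $t$, so at most $n_\ell$ distinct ones are nonempty. Hoeffding's inequality for sampling without replacement~\cite{Hoeffding} states that the density of a fixed set in a uniform sample of size $u$ falls more than $\eta$ below its density in the population with probability at most $e^{-2\eta^2u}$. Taking $u=n_{\ell-1}$ and $\eta=2^{-\ell/2}$, we obtain, outside the stated probability,
\[
\frac{|Q(t)\cap N_{\ell-1}|}{n_{\ell-1}}\ge\frac{|Q(t)|}{|N_\ell|}-2^{-\ell/2}\qquad\text{for all }t.
\]
The set $Q(t)$ contains every agent of $N_\ell$ with $c_i(t)\ge a_\ell$, and all its members have $c_i(t)\ge a_\ell-n_\ell\ge a_\ell/2=2a_{\ell-1}$. This gives~\eqref{eq:sample}.

The exceptional probabilities sum to at most $e^{-m}$. An agent of level $\ell$ who is in a round has a clock in $[a_\ell,2a_\ell)$. Summing over the nonempty levels and telescoping by~\eqref{eq:sample},
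\[
\sum_\ell\sum_s\frac{|O_{\ell,s}(t)|}{n_\ell}\le\sum_\ell\bigl(\phi_\ell(t,a_\ell)-\phi_\ell(t,2a_\ell)\bigr)\le1+\sum_{\ell\ge2}2^{-\ell/2}<3 .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:fail}
Fix the ranks, a level $\ell$, a set $O$ of agents of that level, and $1\le s\le\ell+1$. Except with probability $\exp(-2^{\ell/2}m)$, at most $2^{4-s}|O|+2^{\ell/2}m$ agents of $O$ fail all of the rounds $1,\ldots,s-1$.
\end{lemma}
\begin{proof}
Define the \emph{exposure} of an agent in a round as the sum, over the goods of that round allocated by Rule~4, of their ticket probability times $\bar v_i(g)$. We first show that the exposure in a failed round $s'$ is at least $4$.

The free goods of the round have $\bar v_i$-value at least $2^{-s'}a_\ell-1$. Rule~2 allocates at most $m$ goods in the whole execution, and by~\eqref{eq:W}, Rule~3 allocates at most $mK/32$. Since
\[
1+m+\frac{mK}{32}\le\frac{mK}{16}\le2^{-\ell-1}a_\ell\le2^{-s'-1}a_\ell ,
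\]
goods of $\bar v_i$-value at least $2^{-s'-1}a_\ell$ reach Rule~4. Multiplying by $8\cdot2^{s'}/a_\ell$ gives $4$.

Now fix $Q\subseteq O$. Let $V$ be the total exposure of its agents in rounds $1,\ldots,s-1$, and let $U$ be the total truncated value won by their tickets in these rounds. Consider one application of Rule~4 in which the relevant tickets have probabilities $\pi_i$. Conditioned on the past, the increment $\Delta U$ satisfies
\[
\mathbb E\,e^{-\Delta U}=1-\sum_i\pi_i\bigl(1-e^{-\bar v_i(g)}\bigr)\le\exp\Bigl(-\frac12\sum_i\pi_i\bar v_i(g)\Bigr).
\]
Hence $e^{V/2-U}$ is a supermartingale with initial value $1$. If every agent of $Q$ fails all these rounds, then $V/2-U\ge(s-1)|Q|$. By Markov's inequality, this has probability at most $2^{-(s-1)|Q|}$.

Let $u=\lceil2^{4-s}|O|+2^{\ell/2}m\rceil$. A union bound over the sets $Q$ of size $u$ gives probability at most
\[
\binom{|O|}u2^{-(s-1)u}\le\left(\frac{e\,2^{1-s}|O|}u\right)^u\le(e/8)^u\le e^{-u}.\qedhere
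\]
\end{proof}

\begin{lemma}\label{lem:nostop}
The algorithm stops with probability at most $2e^{-m}$.
\end{lemma}
\begin{proof}
Fix ranks satisfying Lemma~\ref{lem:load}. The sets $O_{\ell,s}(t)$ are now fixed. Each agent enters and leaves a round at most once, so for given $\ell$ and $s$ there are at most $2n_\ell+1$ distinct such sets. Apply Lemma~\ref{lem:fail} to all of them, and to each whole level with $s=\ell+1$. The total exceptional probability is at most
\[
\sum_{\ell\ge1}(\ell+1)(2n_\ell+1)\exp(-2^{\ell/2}m)\le e^{-m}.
\]
Outside this event, at any time $t$ up to and including a stop, the total ticket probability is at most
\[
\sum_\ell\sum_{s\le\ell}\frac{128\cdot2^s}{n_\ell K}\bigl(2^{4-s}|O_{\ell,s}(t)|+2^{\ell/2}m\bigr)\le\frac{2048\cdot3+256\sum_{\ell\ge1}2^{-\ell/2}}K<\eps .
\]
The total weight of the late bidders is at most
\[
\sum_{\ell\ge1}\frac{16}{n_\ell}\bigl(2^{3-\ell}n_\ell+2^{\ell/2}m\bigr)<140 .
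\]
Thus neither stopping condition is ever met.
\end{proof}

\begin{lemma}\label{lem:bids}
With probability at least $1-e^{-m/32}$, the sum of $\beta(g)$ over all goods allocated by Rules~3 and~4 is at most $K-1$.
\end{lemma}
\begin{proof}
This sum is $W+X$, where $X$ is the sum over the goods won by tickets. We claim that $\exp(\frac m{32}(X-4\eps W))$ is a supermartingale. Rule~3 can only decrease it. Under Rule~4, $x=m\beta(g)/32$ lies in $[0,1]$, and the expected multiplicative change is at most
\[
\eps e^x+(1-\eps)e^{-4\eps x}.
\]
This function of $x$ is convex and equals $1$ at $x=0$. It is at most $1$ at $x=1$, since $\eps\le1/8$ implies $(1-\eps)(1-e^{-4\eps})\ge\frac78\cdot3\eps\ge(e-1)\eps$. This proves the claim.

By Markov's inequality, $X\le4\eps W+1$ except with probability $e^{-m/32}$. In that case,~\eqref{eq:W} gives $W+X\le H_m+280+28000+1\le K-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rand}]
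Assume that the algorithm does not stop and that the bound of Lemma~\ref{lem:bids} holds. This has probability at least $1-3e^{-m/32}$. Suppose that agent $i$, of rank $r$, finishes with value less than $1$.

First let $i$ be in the core. Let $G$ consist of the goods given to higher-ranked agents by Rules~1 and~2, so that $|G|\le n-r$. Rule~2 allocates at most $r-1$ other goods, each worth less than $1$ to $i$. Every good that reaches Rule~3 or~4 does not complete $i$, and so satisfies $v_i(g)=\bar v_i(g)\le r\beta(g)$. Hence $v_i(M\setminus G)\le r-1+r(K-1)<rK$, contradicting Lemma~\ref{lem:delete}.

Now let $i$ be in level $\ell$. Since $i$ receives nothing by Rule~1, every good worth at least $1$ to $i$ goes to a higher-ranked agent by that rule. Delete the at most $n-r$ goods that Rule~1 gives to higher-ranked agents, and then the at most $r-1$ that it gives to lower-ranked agents. Lemma~\ref{lem:delete} yields
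\[
\bar v_i(F)=v_i(F)\ge r(K-1)>n_\ell(K-1)/4 .
\]
So $i$ passes through all $\ell$ rounds, fails them all, becomes a late bidder, and never retires. The free goods that arrive before $i$ becomes a bidder are worth at most $2a_\ell+1$ to $i$. Of the later free goods, those allocated by Rule~2 are worth at most $m$, and the rest are worth at most $(K-1)/w_i$. Therefore
\[
v_i(F)\le\frac{n_\ell K}8+1+m+\frac{n_\ell K}{16}\le\frac{3n_\ell K}{16}+n_\ell<\frac{n_\ell(K-1)}4,
\]
a contradiction.
\end{proof}

\subsection{The Optimal Dependence on the Failure Probability}

\begin{corollary}\label{cor:tradeoff}
For all $n\ge2$, $2\le k\le\infty$ and $\delta\in(0,1)$,
\[
\ln\min\Bigl\{n,\frac k{\ln k},\frac L{\ln^2L}\Bigr\}-O(1)\le K_\delta(n,k)\le\ln\min\Bigl\{n,\frac k{\ln k},L\Bigr\}+O(1),
\]
with absolute constants. In particular, $K_\delta(n,k)=(1+o(1))\ln\min\{n,k,L\}$ as $\min\{n,k,L\}\to\infty$.
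\end{corollary}
\begin{proof}
For the upper bound, use the best of the algorithms in Theorems~\ref{thm:item}, \ref{thm:batch} and~\ref{thm:rand}. For the lower bound, apply Theorem~\ref{thm:lower} with the largest $m\le n$ such that $T+2\le k$ and $(T+m)\ln m<\ln(1/\delta)$. Since $T=O(m\ln m)$, this $m$ is at least a constant multiple of the minimum on the left, unless that minimum is bounded.
\end{proof}

\section{Beyond Additive Valuations}\label{sec:beyond}

In this section, valuations are monotone and normalized, and the algorithm knows their restrictions to the goods that have arrived. A valuation is XOS if it is a maximum of nonnegative additive valuations.

\begin{proposition}
Under item-by-item arrivals with MMS advice, submodular valuations admit a deterministic algorithm of loss $H_n+1+O(1/H_n)$. XOS valuations admit no deterministic algorithm of finite loss, for any $n\ge2$.
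\end{proposition}
\begin{proof}
For submodular valuations, take $K$ from Section~\ref{sec:item} and scale so that $\mu_i=K+1$. Run the algorithm of that section on the additive values $u_i$, where $u_i(g)$ is the marginal value of $g$ to $i$'s bundle when $g$ arrives. Then $u_i(A_i)=v_i(A_i)$. If $i$ is active at the end, submodularity gives $u_i(P)\ge v_i(P\cup A_i)-v_i(A_i)>K$ for every bundle $P$ of their MMS partition. Lemma~\ref{lem:delete} then makes $i$'s final budget nonpositive, whereas the algorithm keeps it positive on every input.

For XOS valuations, fix a positive integer $K$ and reveal $2nK$ goods. Call a set \emph{admissible} for $i$ if none of its goods, except possibly the latest, was allocated to $i$. Let $v_i(S)$ be the size of a largest admissible subset of $S$, capped at $K$. This valuation is XOS, and its restriction to the arrived goods is determined before the current good is allocated. Some agent $j$ receives at most half of the goods, and the other goods form an admissible set for $j$. Now reveal $nK$ goods that are worthless to $j$ and can all be added to any admissible set of any other agent. Every MMS equals $K$, but $v_j(A_j)\le1$.
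\end{proof}

\section{Discussion}

Our bounds determine the deterministic loss up to an additive $o(1)$ for item-by-item arrivals, and up to an additive constant for batches. They also show that the growth of the loss with $n$ is caused by the demand for near-certain success, or by an adversary that reacts to the algorithm.

Several gaps remain. We know that $K(n,\infty)-H_n$ is positive and $O(1/H_n)$, but not its order of magnitude. The two sides of Corollary~\ref{cor:tradeoff} can differ by $2\ln\ln L+O(1)$. The constants in Theorems~\ref{thm:item} and~\ref{thm:rand} have not been optimized, and these two theorems improve on the earlier guarantee only when $n$ is very large. In particular, we do not narrow the gap for two agents. It would be interesting to find the best ratio attainable with probability $1/2$, and to decide whether a constant randomized ratio is possible for submodular valuations.

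\end{document}
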